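# Groups of arcs with two wild points are as complicated as countable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Myers constructed uncountably many arcs in $S^3$, wild only at their endpoints, whose complements have non-isomorphic, freely indecomposable fundamental groups. We assign such an arc continuously to every countable graph, so that both isomorphism and embeddability of the groups agree exactly with those of the graphs. Both relations therefore have the greatest possible Borel complexity. The groups contain no $\mathbb Z^2$. The same holds for knots with a single wild point.

## 1. Introduction

The *group* of an arc or knot $A\subset S^3$ is $\pi_1(S^3-A)$.

### Previous results

Fox and Artin [FA] found an arc with non-trivial group that is wild only at its endpoints. Answering a question of Ancel, Myers [M2, Theorem 5.1] constructed continuum many such arcs whose groups are freely indecomposable and pairwise non-isomorphic. He distinguishes the groups by the torus knot groups they contain. His family is thus classified by one real number, and members of it that embed in each other are isomorphic. I know of no stronger result for the groups of such arcs.

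Stronger complexity results are known for larger classes of objects.

* Kulikov [Ku] proved that equivalence of arbitrary wild knots is strictly more complicated than graph isomorphism. His reduction from countable structures codes a linear order in an infinite set of wild points.
* Iannella and Weinstein [IW] proved that homeomorphism of non-compact 3-manifolds has exactly the complexity of graph isomorphism; see also [BS] for surfaces. The lower bound used there comes from the space of ends. An arc complement has only one end.
* Williams [Wi] proved, using small cancellation groups, that embeddability of arbitrary countable groups is a complete analytic quasi-order.

### New results

A *graph* is a simple graph with vertex set $\mathbb N$. Graphs form a closed subset of $2^{\mathbb N\times\mathbb N}$. An *embedding* of graphs is an isomorphism onto an induced subgraph. Arcs and knots carry the Hausdorff metric.

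**Theorem A.** *There is a continuous map $\Gamma\mapsto A_\Gamma$ from graphs to arcs in $S^3$ with the following properties, where $G_\Gamma=\pi_1(S^3-A_\Gamma)$.*

1. *$A_\Gamma$ is wild precisely at its endpoints.*
2. *$G_\Gamma$ is non-trivial, freely indecomposable, and contains no $\mathbb Z^2$.*
3. *The following are equivalent: $\Gamma\cong\Gamma'$; the arcs $A_\Gamma$ and $A_{\Gamma'}$ are ambient isotopic; their complements are homeomorphic; $G_\Gamma\cong G_{\Gamma'}$.*
4. *$G_\Gamma$ embeds in $G_{\Gamma'}$ if and only if $\Gamma$ embeds in $\Gamma'$.*

*There is also a continuous map from graphs to knots with exactly one wild point that satisfies (2)–(4).*

A *Borel reduction* of a relation $R$ to a relation $R'$ is a Borel map $f$ such that $xRy\iff f(x)R'f(y)$.

**Corollary B.**

* *(a) Isomorphism of arc groups is Borel bireducible with graph isomorphism. In particular it is not a Borel relation, and no Borel assignment of real numbers classifies arc groups.*
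* *(b) Embeddability of arc groups is a complete analytic quasi-order: it is analytic, and every analytic quasi-order Borel reduces to it.*
* *(c) Graph isomorphism reduces to isomorphism within a family of arc groups that all embed in one another.*

*All the lower bounds are attained by arcs satisfying (1) and (2).*

By (c), there are continuum many arc groups with the properties in Myers's theorem that have exactly the same subgroups up to isomorphism.

Along the way we strengthen the indecomposability in Myers's theorem. His groups split over $\mathbb Z^2$.

**Theorem C.** *There are continuum many arcs, wild precisely at their endpoints, whose groups are non-trivial, are isomorphic to discrete subgroups of $\mathrm{PSL}_2(\mathbb C)$, do not split over any abelian subgroup, and do not embed in one another.*

To prove Theorem A we build non-compact blocks whose groups have no cyclic splittings and do not embed in one another. We glue them along open annuli, following a labelled tree that codes $\Gamma$. Bass–Serre theory recovers the tree from the group. The main difficulty is to make this infinitely branching union the exterior of an arc in $S^3$ with only two wild points. This is done in Sections 4 and 5.

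## 2. Quoted results

Manifolds are orientable. Manifolds, gluings and homeomorphisms are piecewise linear unless stated otherwise. Actions on trees are without inversions, and the trivial group counts as cyclic. A *Kleinian group* is a discrete subgroup of $\mathrm{PSL}_2(\mathbb C)$.

A compact connected 3-manifold is *excellent* if it is irreducible, $\partial$-irreducible and not a ball, contains a two-sided properly embedded incompressible surface, and all its properly embedded incompressible annuli and tori are $\partial$-parallel. We call it *good* if in addition its boundary is non-empty and every boundary component has genus at least 2.

**(E1)** [M1, Theorem 1.1] Let a non-empty compact proper 1-manifold in a compact connected 3-manifold meet every boundary sphere in at least two points. Then it is homotopic rel boundary to a proper 1-manifold with excellent exterior.

**(E2)** [M1, Lemma 2.1] Let excellent manifolds $Y',Y''$ be glued along a compact surface $F$ in their boundaries, each component of which has negative Euler characteristic. If $F$ and its complement in the boundary are incompressible in each of $Y'$ and $Y''$, then $Y'\cup Y''$ is excellent.

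**(T1)** (Thurston; see [Ka]) A good manifold has a hyperbolic metric with totally geodesic boundary.

**(T2)** [Th, Theorem 1.2] If $Y$ is good, every sequence of discrete faithful representations $\pi_1Y\to\mathrm{PSL}_2(\mathbb C)$ has a subsequence that, after conjugation, converges to a discrete faithful representation.

**(J)** (Jørgensen; see [Be, §5.4]) A non-elementary subgroup of $\mathrm{PSL}_2(\mathbb C)$ is discrete if all its two-generator subgroups are discrete.

**(S)** [CS, Proposition 2.3.1] If the group of a compact irreducible 3-manifold acts on a tree without a fixed vertex, then the manifold contains a two-sided, $\pi_1$-injective, properly embedded surface, neither a sphere nor $\partial$-parallel, whose group lies in an edge stabilizer.

We also use basic Bass–Serre theory [Se] and the following facts about a perfect Polish space $\mathcal X$ [Ke, 8.41, 19.1, 21.6]. An analytic subset of $\mathcal X^2$ with meager vertical sections is meager (Kuratowski–Ulam). For each meager $R\subset\mathcal X^2$ there is a Cantor set in $\mathcal X$ no two distinct points of which are $R$-related (Mycielski).

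## 3. Chains

A *chain* is a 3-manifold $C=\bigcup_{n\in\mathbb Z}P_n$, obtained from good manifolds $P_n$ by gluing $P_{n-1}$ to $P_n$ along a surface $F_n$ in their boundaries, such that:

* $F_n$ is compact, connected and planar, with at least four boundary circles;
* $F_n$ and $F_{n+1}$ are disjoint, and the rest of $\partial P_n$ consists of annuli;
* every component of $\partial C$ is an open annulus.

Write $Y_n=P_{-n}\cup\dots\cup P_n$. For each component of $\partial C$, fix a corresponding peripheral subgroup $Z_i\le\pi_1C$.

**Lemma 1.** *Each $Y_n$ is good and $\pi_1$-injective in $C$. The group $H=\pi_1C$ has the following properties.*

* *(a) It is torsion-free, non-abelian, and contains no $\mathbb Z^2$.*
* *(b) Each $Z_i$ is infinite cyclic. If $gZ_ig^{-1}\cap Z_j\ne1$, then $i=j$ and $g\in Z_i$.*
* *(c) In any action on a tree with cyclic edge stabilizers, $H$ fixes exactly one vertex.*

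*Proof.* Let $Y=P_a\cup\dots\cup P_b$. The surface $Y\cap\partial C$ is made of annuli glued along boundary circles and has no closed component. So its components are annuli, which we call *lateral*. The rest of $\partial Y$ is $F_a\cup F_{b+1}$. Hence every component of $\partial Y$ has negative Euler characteristic, and the cores of the lateral annuli are essential and pairwise non-isotopic in $\partial Y$.

In particular, if $\partial Y$ is incompressible, so are $F_a$, $F_{b+1}$ and their complements in $\partial Y$. By (E2) and induction, every such $Y$ is good. The $F_n$ are incompressible on both sides, so $H$ is the increasing union of the groups $\pi_1Y_n$. Now (a) follows from (T1).

For (b), take $n$ so large that $\pi_1Y_n$ contains $g$, and $Z_i,Z_j$ are represented in it by lateral annuli. In the metric of (T1), the cores of the lateral annuli are homotopic to distinct simple closed geodesics in $\partial Y_n$. So $Z_i$ is the full stabilizer of its axis, and for $i\ne j$ the axes of $Z_i$ and $Z_j$ lie in different orbits. If $gZ_ig^{-1}\cap Z_j\neq1$, then $g$ carries the first axis to the second. This gives (b).

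For (c), a good manifold contains no essential disc or annulus, so by (S) each $\pi_1Y_n$ fixes a vertex. Being non-cyclic, it fixes no edge. The fixed vertex is therefore unique, and hence independent of $n$. ∎

**Lemma 2.** *Let $Y$ be good and let $L\le\pi_1Y$ be non-abelian. Let $\rho_k:\pi_1Y\to\mathrm{PSL}_2(\mathbb C)$ be discrete and faithful, with $(\rho_k(a))_k$ bounded for each $a\in L$. Then a subsequence converges, without conjugation, to a discrete faithful representation.*

*Proof.* By (T2) we may assume $g_k\rho_kg_k^{-1}\to\rho$, where $\rho$ is discrete and faithful. Fix $o\in\mathbb H^3$. For $a\in L$, the isometries $g_k\rho_k(a)g_k^{-1}$ move $g_ko$ a bounded distance. If a subsequence of $g_ko$ converged to a point at infinity, $\rho(L)$ would fix that point. This is impossible, because a torsion-free Kleinian group with a fixed point at infinity is abelian. So $(g_k)$ has a convergent subsequence. ∎

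The next argument follows Souto–Stover [SS] and Cremaschi [Cr].

**Lemma 3.** *The group of a chain is isomorphic to a Kleinian group.*

*Proof.* By (T1), choose a discrete faithful representation $\rho_k$ of $\pi_1Y_k$ for each $k$. By (T2) we may conjugate and pass to a subsequence that converges on $\pi_1Y_0$. Lemma 2 and a diagonal argument give a subsequence that converges on every $\pi_1Y_n$ to a discrete faithful representation. The limit is a faithful representation of $\pi_1C$, and it is discrete by (J). ∎

We now vary a chain $C$. For each $n\ge1$, choose an annulus in the interior of $F_n$ that separates $F_n$ into two surfaces of negative Euler characteristic. Let $\tau_n$ be the Dehn twist in this annulus. For $x\in\mathcal X=\mathbb Z^{\{1,2,\dots\}}$, let $C_x$ be the chain obtained by composing the gluing along $F_n$ with $\tau_n^{x_n}$ for every $n\geq 1$.

**Proposition 4.** *Let $C$ be a chain and $\Lambda$ a Kleinian group. There is a Cantor set in $\mathcal X$ such that, for any distinct $x,y$ in it, $\pi_1C_y$ embeds neither in $\pi_1C_x$ nor in $\Lambda$.*

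*Proof.* We first show that for every Kleinian group $\Lambda'$ the set
$$M(\Lambda')=\{y\in\mathcal X:\pi_1C_y\text{ embeds in }\Lambda'\}$$
is meager.

Put the base point of $F_n$ in one side $F_n^0$ of the twisting annulus. Then $\tau_n$ induces the identity on the non-abelian group $\pi_1F_n^0$. On the non-abelian free group of the other side it induces conjugation by the core of the annulus. So it has infinite order on $\pi_1F_n$. Let $i_n$ and $j_n$ be the inclusions of $\pi_1F_n$ in $\pi_1P_{n-1}$ and $\pi_1P_n$. In $\pi_1C_y$ these two groups are amalgamated by the relation $j_n=i_n\tau_n^{y_n}$.

Fix an embedding $\phi:\pi_1P_{n-1}\to\Lambda'$. We claim that there are only finitely many pairs $(k,\psi)$ such that $k\in\mathbb Z$, the map $\psi:\pi_1P_n\to\Lambda'$ is an embedding, and
$$\psi j_n=\phi\, i_n\tau_n^k .$$
All such $\psi$ agree on $j_n(\pi_1F_n^0)$. By Lemma 2, an infinite sequence of distinct such $\psi$ would have a convergent subsequence. That is impossible, since $\Lambda'$ is discrete and $\pi_1P_n$ is finitely generated. Also $\psi$ determines $k$, since $\phi i_n$ is injective and $\tau_n$ has infinite order. This proves the claim.

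Fix an embedding $\pi_1P_0\to\Lambda'$. By the claim and induction on $n$, the $y$ for which it extends to an embedding of $\pi_1C_y$ lie in a product of finite subsets of $\mathbb Z$. Such a product is nowhere dense in $\mathcal X$. There are only countably many embeddings $\pi_1P_0\to\Lambda'$, so $M(\Lambda')$ is meager.

Next write $\pi_1C_x=\Phi/N_x$, where $\Phi$ is free on a union of finite generating sets of the $\pi_1P_n$. Whether a given word lies in $N_x$ depends on finitely many coordinates of $x$, because the $Y_n$ are $\pi_1$-injective. The group $\pi_1C_y$ embeds in $\pi_1C_x$ exactly when some endomorphism $\theta$ of $\Phi$ has $\theta^{-1}(N_x)=N_y$. So the set $R$ of such pairs $(x,y)$ is analytic.

The vertical sections of $R$ are meager by Lemma 3 and the first part of the proof. Hence $R$ is meager. Apply Mycielski's theorem to $R\cup(\mathcal X\times M(\Lambda))$. ∎

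## 4. The pieces

### 4.1. Tangles and the root chain

Identify $S^3-\{p_-,p_+\}$ with $S^2\times\mathbb R$. We use the following observation twice.

**Lemma 5.** *Let $D^2\times\mathbb R$ be embedded as a closed subset of $S^3-\{p_-,p_+\}$, with $D^2\times\{s\}\to p_\pm$ as $s\to\pm\infty$. Let $A$ be the arc $(\{0\}\times\mathbb R)\cup\{p_-,p_+\}$. If the circles $S^1\times\{s\}$ are not null-homotopic in $S^3-A$, then $A$ is wild precisely at its endpoints.*

*Proof.* The arc is locally polygonal at interior points. A tame endpoint would have a neighbourhood $U$ with $U-A$ simply connected, and $U$ would contain one of the circles. ∎

Here $S^3-A$ deformation retracts to the *exterior*, the complement of $\operatorname{int}D^2\times\mathbb R$ in $S^2\times\mathbb R$.

Let $(\Omega,k)$ be $(S^2,5)$ or $(D^2,3)$. Choose disjoint discs $d_1,\dots,d_k$ in the interior of $\Omega$, with centres $z_1,\dots,z_k$. Take a tangle in $\Omega\times[0,1]$ whose arcs join

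* $(z_1,0)$ to $(z_k,1)$;
* $(z_{2j},0)$ to $(z_{2j+1},0)$, for $1\le j\le(k-1)/2$;
* $(z_{2j-1},1)$ to $(z_{2j},1)$, for $1\le j\le(k-1)/2$.

By (E1), choose it with excellent exterior. Take its tubular neighbourhood to meet the top and bottom in the discs $d_i$. The boundary of the exterior consists of annuli and two copies of $\Omega-\bigcup\operatorname{int}d_i$, so the exterior is good.

Stack copies of the tangle in the slabs $\Omega\times[n,n+1]$. A strand that reaches $(z_k,n)$ from below then passes through $(z_{k-1},n),\dots,(z_1,n)$ and continues to $(z_k,n+1)$. This is the Fox–Artin pattern, used with excellent tangles as in [M2].

For $(S^2,5)$, the stack over all $n\in\mathbb Z$ is a single line from $p_-$ to $p_+$, with a neighbourhood $D^2\times\mathbb R$ as in Lemma 5. Its exterior is a chain $W$, the *root chain*.

**Proof of Theorem C.** Each twist $\tau_n$ extends by the identity to $S^2$. So every $W_x$ is the exterior of an arc of the form in Lemma 5. By Lemmas 1(b) and 5, this arc is wild precisely at its endpoints. By Lemmas 1(a) and 3, its group is a non-trivial torsion-free Kleinian group without $\mathbb Z^2$. Its abelian subgroups are therefore cyclic, and by Lemma 1(c) it splits over none of them. Proposition 4 supplies continuum many of these groups, none embedding in another. ∎

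### 4.2. Admissible manifolds

Put $V=D^2\times[0,\infty)$. Its boundary consists of the *bottom* $D^2\times\{0\}$ and the *side* $S^1\times[0,\infty)$. Since $V\cong\mathbb R^2\times[0,\infty)$, every self-homeomorphism of $\partial V$ extends to $V$.

Let $E$ be a 3-manifold whose boundary is parametrized as $S^1\times\mathbb R$. Put
$$\partial_-E=S^1\times(-\infty,0],\qquad \partial_+E=S^1\times[0,\infty).$$
Form $\widehat E$ by gluing a copy of $V$, the *plug*, along its side to $\partial_+E$. Call $E$ *admissible* if $\widehat E\cong V$.

Admissibility depends only on which end of $\partial E$ is called positive. Indeed, any two core circles of $\partial E$ are related by an isotopy that extends over $E$, and any self-homeomorphism of the side of $V$ extends over $V$.

For example, take a proper ray in $V$ that meets $\partial V$ exactly in its initial point. Its exterior is admissible, with the end along the ray positive. In particular $S^1\times\mathbb R\times[0,\infty)$, the exterior of the axis, is admissible.

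**Lemma 6.** *Let $E_1,E_2$ be admissible, and let $d\subset\partial\widehat E_2$ be a disc. Glue $\widehat E_2$ to $E_1$ by any homeomorphism $\partial\widehat E_2-\operatorname{int}d\to\partial_+E_1$. The result is homeomorphic to $V$. In particular, gluing $\partial_-E_2$ to $\partial_+E_1$ gives an admissible manifold $E_1\cup E_2$, whose positive end is that of $E_2$.*

*Proof.* Regard the gluing map as a homeomorphism onto the side of $V$. Extend it over $d$ by coning, and then to a homeomorphism $\widehat E_2\to V$. This identifies the union with $\widehat E_1\cong V$. For the last assertion, take $d$ to be the bottom of the plug of $E_2$. ∎

### 4.3. Blocks

Stack the tangle for $(D^2,3)$ over $n\ge0$. The result is the disjoint union, in $V$, of a ray $r$ starting at $(z_1,0)$ and an arc $\alpha$ joining $(z_2,0)$ to $(z_3,0)$. Let $X$ be its exterior.

Let $F=X\cap(D^2\times\{0\})$. Its boundary circles are $c_0=\partial D^2$ and $c_i=\partial d_i$ for $i=1,2,3$. The rest of $\partial X$ consists of

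* the side $O$ of $V$, with boundary $c_0$;
* the half-open annulus $R$ around $r$, with boundary $c_1$;
* the compact annulus $Q$ around $\alpha$, with boundary $c_2\cup c_3$.

Take a second copy $X'$, with all notation primed. Glue $F$ to $F'$ by a homeomorphism with
$$c_0\mapsto c_2',\qquad c_1\mapsto c_0',\qquad c_2\mapsto c_3',\qquad c_3\mapsto c_1'.$$
The manifold $B=X\cup X'$ has two boundary components, both open annuli:
$$\partial^{\rm up}B=O\cup Q'\cup Q\cup R',\qquad \partial^{\rm down}B=R\cup O'.$$
Parametrize them by $S^1\times\mathbb R$ so that their negative halves are $O$ and $R$, respectively.

Thus $B$ is a chain, with $X=\bigcup_{n\ge0}P_n$. Its twisted versions $B_x$ are called *blocks*. They inherit the boundary parametrizations. The twists extend over $D^2$, so the twisted $X$ is still the exterior of a ray and an arc in $V$. We keep the same notation for it.

**Lemma 7.** *Let $E$ be admissible. Glue $\partial E$ to $\partial^{\rm down}B_x$ by the parametrizations. Then $N=B_x\cup E$, with boundary $\partial^{\rm up}B_x$, is admissible.*

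*Proof.* We have $\partial_+N=Q'\cup Q\cup R'$. As the plug of $N$ we may take the union of the solid tubes around $\alpha'$, $\alpha$ and $r'$, joined by the identifications $d_3'=d_2$ and $d_3=d_1'$. Its bottom is $d_2'$. We regroup $\widehat N$ into two parts.

The union of $X'$ with the tubes around $\alpha'$ and $r'$ is a copy of $V$. Its side $O'$ is glued to $\partial_+E$. Together with $E$ it therefore forms $\widehat E$, and
$$\partial\widehat E=\partial_-E\cup F'\cup d_1'\cup d_2'\cup d_3'.$$

The union $E_1$ of $X$ with the tube around $\alpha$ is the exterior of the ray $r$ in $V$. It is admissible, and we may take
$$\partial_+E_1=R\cup F\cup d_2\cup d_3 .$$

In $\widehat N$ the two parts are joined by identifying $\partial_+E_1$ with
$$\partial_-E\cup F'\cup d_3'\cup d_1'=\partial\widehat E-\operatorname{int}d_2'.$$
By Lemma 6, $\widehat N\cong V$. ∎

### 4.4. Hubs

Let $\Delta$ be the plane triangle with vertices $(\pm1,0)$ and $(0,1)$. Remove from its base a Cantor set containing both endpoints of the base, and call the resulting surface $\Sigma$.

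One boundary line $b$ of $\Sigma$ comes from the two upper sides. The others are the gaps of the Cantor set. Index these as $b_q$, $q\in\mathbb Q$, so that their left-to-right order is the order of $\mathbb Q$. Parametrize every boundary line by $\mathbb R$ from left to right. A *hub* is a copy of $S^1\times\Sigma$. Its group is $\pi_1S^1=\mathbb Z$.

**Lemma 8.** *Let $q_1<\dots<q_m$, where $m\geq0$. Glue an admissible manifold $E_i$ to each annulus $S^1\times b_{q_i}$ of a hub by the parametrizations, and delete all the other annuli $S^1\times b_q$. The result, with boundary $S^1\times b$, is admissible.*

*Proof.* For $m=0$ the result is $S^1\times\mathbb R\times[0,\infty)$.

For $m\ge1$, choose $m-1$ points of the base separating consecutive $b_{q_i}$. Cut the surface $\operatorname{int}\Delta\cup b\cup\bigcup_i b_{q_i}$ along the vertical segments above these points. The $i$th piece is a strip $\mathbb R\times[0,1]$ with $b_{q_i}$ as one side.

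The 3-manifold is correspondingly cut into pieces $E_1',\dots,E_m'$, where $E_i'$ is $E_i$ with a collar added. For suitable choices of core circles, the positive half of $\partial E_i'$ is glued to the negative half of $\partial E_{i+1}'$. Apply the last assertion of Lemma 6 repeatedly. ∎

## 5. Construction of the arcs

### 5.1. The labelled tree

We use the coding of a structure by its tree of tuples, together with a dense colouring of $\mathbb Q$. Both ideas go back to Friedman and Stanley [FS].

Fix $\kappa:\mathbb Q\to\mathbb N$ with every fibre dense. Let $T$ be the rooted tree of finite sequences of rationals. Its root is the empty sequence $\varnothing$, and the children of $t$ are the sequences $tq$ with $q\in\mathbb Q$.

Let $\Gamma$ be a graph, and let $t=(q_1,\dots,q_n)\ne\varnothing$. The *label* $\lambda_\Gamma(t)$ consists of

* the length $n$;
* the set of pairs $(i,j)$ with $\kappa(q_i)=\kappa(q_j)$;
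* the set of pairs $(i,j)$ with $\kappa(q_i)$ adjacent to $\kappa(q_j)$ in $\Gamma$.

There are countably many possible labels. By Lemma 3 and Proposition 4 we can fix a block $B^\ell$ for each label $\ell$ so that
$$\pi_1B^\ell\text{ embeds neither in }\pi_1W\text{ nor in }\pi_1B^{\ell'}\text{ for any }\ell'\ne\ell. \tag{$*$}$$

Take a hub $S_t$ for every $t\in T$, and a copy $B_t$ of $B^{\lambda_\Gamma(t)}$ for every $t\ne\varnothing$. For all $t$ and $q$, use the parametrizations to glue
$$\partial^{\rm up}B_{tq}\ \text{ to }\ S^1\times b_q\subset S_t,\qquad \partial^{\rm down}B_{tq}\ \text{ to }\ S^1\times b\subset S_{tq}.$$
All gluings are along whole boundary components, so the result is a 3-manifold $E_\Gamma$. Its boundary is $S^1\times b\subset S_\varnothing$.

### 5.2. The infinite union is admissible

Fix finite rooted subtrees $T_0\subset T_1\subset\cdots$ with union $T$. Let $\iota:\partial\widehat E_\Gamma\to\partial V$ be the identity on the bottom of the plug, and $(z,s)\mapsto(z,-s)$ on $\partial_-E_\Gamma$.

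The next proof is a monotone union argument in the spirit of Brown [Br].

**Proposition 9.** *There are homeomorphisms $h_\Gamma:\widehat E_\Gamma\to V$ extending $\iota$ with the following property. If $\lambda_\Gamma$ and $\lambda_{\Gamma'}$ agree on $T_n$, then the images of the axis of the plug under $h_\Gamma$ and $h_{\Gamma'}$ have the same intersection with $D^2\times[0,n]$.*

*Proof.* Let $E_n$ be the union of the hubs and blocks indexed by $T_n$, with the annuli $S^1\times b_q\subset S_t$ deleted whenever $tq\notin T_n$. Lemmas 7 and 8, applied from the leaves of $T_n$ towards the root, show that $E_n$ is admissible.

The manifolds $\widehat E_n$ form an increasing open cover of $\widehat E_\Gamma$, and each has boundary $\partial\widehat E_\Gamma$. Choose homeomorphisms $g_n:\widehat E_n\to V$ extending $\iota$.

Choose integers $0<s_0<s_1<\cdots$ inductively, and put $N_n=g_n^{-1}(D^2\times[0,s_n])$. Take $s_n$ so large that $g_n^{-1}(D^2\times[0,s_n))$ contains $N_{n-1}$ and the compact sets $g_m^{-1}(D^2\times[0,n])$ for all $m<n$. Then the relative interiors of the balls $N_n$ cover $\widehat E_\Gamma$.

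We construct compatible homeomorphisms $h_n:N_n\to D^2\times[0,s_n]$ that agree with $\iota$ on $N_n\cap\partial\widehat E_\Gamma$. Start with $h_0=g_0|N_0$.

The frontier of $N_{n-1}$ is a properly embedded disc in the ball $N_n$. By the PL Schoenflies theorem, the closure of $N_n-N_{n-1}$ is a ball. Its boundary consists of that disc, the annulus $\iota^{-1}(S^1\times[s_{n-1},s_n])$, and the frontier disc of $N_n$. The map is already prescribed on the first two parts. Extend it over the third part and then over the ball by coning, with image $D^2\times[s_{n-1},s_n]$. This defines $h_n$. Put $h_\Gamma=\bigcup_n h_n$.

The manifold $\widehat E_n$ depends only on the labels on $T_n$. We make the choices of $g_n,s_n,h_n$ once for each such labelling. Since $s_n\ge n$ and the plug lies in $\widehat E_0$, the last assertion follows. ∎

### 5.3. The arc and the knot

Recall that $S^3-\{p_-,p_+\}=W\cup(D^2\times\mathbb R)$. Use $h_\Gamma$ to identify the half $V=D^2\times[0,\infty)$ of this tube with $\widehat E_\Gamma$.

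The other half $D^2\times(-\infty,0]$ and the plug of $\widehat E_\Gamma$ together form a new closed copy of $D^2\times\mathbb R$, with ends converging to $p_-$ and $p_+$. Define $A_\Gamma$ to be its axis together with $p_-$ and $p_+$. The exterior of $A_\Gamma$ is
$$W\cup E_\Gamma,$$
where $\partial_-E_\Gamma$ is glued to one half of $\partial W$.

The labels on $T_n$ depend on finitely many adjacencies of $\Gamma$. The sets $D^2\times[n,\infty)\subset V$ shrink to $p_+$. So Proposition 9 shows that $\Gamma\mapsto A_\Gamma$ is continuous.

For the knot, write $S^3-\{p\}$ as the double of $V$, and identify one half with $\widehat E_\Gamma$ by $h_\Gamma$. Let $K_\Gamma$ be the union of $p$, the axis of the plug, and the axis of the other half. This knot is locally polygonal away from $p$ and has exterior $E_\Gamma$. It depends continuously on $\Gamma$ for the same reason.

### 5.4. Isomorphic graphs give isotopic arcs

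Let $e:\Gamma\to\Gamma'$ be an isomorphism. The fibres of $\kappa$ are dense, so a back-and-forth argument gives an order automorphism $\sigma$ of $\mathbb Q$ with $\kappa\sigma=e\kappa$. Acting coordinatewise on $T$, it satisfies $\lambda_{\Gamma'}(\sigma t)=\lambda_\Gamma(t)$.

Map each $b_q$ to $b_{\sigma q}$, preserving parameters. This is an increasing bijection of a dense subset of the base of $\Delta$, so it extends to a homeomorphism of the base. Extend by the identity on $b$, and then over $\Delta$ by coning. We obtain a topological homeomorphism $\bar\sigma$ of $\Sigma$.

Map $S_t$ to $S_{\sigma t}$ by $\mathrm{id}\times\bar\sigma$. Map $B_t$ to $B_{\sigma t}$, and the plug to the plug, by the identity. These maps define a topological homeomorphism $\widehat E_\Gamma\to\widehat E_{\Gamma'}$ that is the identity on the boundary.

Through $h_\Gamma$ and $h_{\Gamma'}$, this becomes a self-homeomorphism of $V$ fixing $\partial V$ pointwise. It extends to the one-point compactification $V\cup\{p_+\}$, which is a 3-ball. By the Alexander trick it is isotopic to the identity rel the boundary of this ball. Extending by the identity gives an ambient isotopy of $S^3$ taking $A_\Gamma$ to $A_{\Gamma'}$. The same argument applies to $K_\Gamma$ and $K_{\Gamma'}$.

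## 6. The groups: completion of the proof of Theorem A

Put $B_\varnothing=W$ and $H_t=\pi_1B_t$. By van Kampen's theorem, $G_\Gamma$ is the group of a tree of groups. For each $t\in T$, this tree has a *chain vertex* with group $H_t$ and a *hub vertex* with group $\mathbb Z$. The hub vertex $t$ is adjacent to the chain vertex $t$ and to the chain vertices $tq$, $q\in\mathbb Q$.

Each edge group maps isomorphically onto the hub group and onto a peripheral subgroup of the chain group. Different edges at a chain vertex correspond to different boundary components of the chain.

Let $\mathcal T_\Gamma$ be the Bass–Serre tree. Its edge stabilizers are infinite cyclic. By Lemma 1(b), two distinct edges at a chain vertex have stabilizers with trivial intersection. Chain and hub vertices alternate, so:

$$\text{A path in }\mathcal T_\Gamma\text{ fixed pointwise by a non-trivial element has length at most }2. \tag{$**$}$$

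**Proof of (1).** The circles of Lemma 5 represent a generator of the root hub group, which injects into $G_\Gamma$. Lemma 5 applies.

**Proof of (2).** The $H_t$ inject, so $G_\Gamma$ is non-abelian.

Suppose $G_\Gamma$ acts on a tree with trivial edge stabilizers. Each $H_t$ fixes a vertex by Lemma 1(c). Chain groups adjacent to a common hub share a non-trivial element, and such an element fixes at most one vertex. So all the $H_t$ fix the same vertex. They generate $G_\Gamma$, so $G_\Gamma$ fixes this vertex. Hence $G_\Gamma$ is freely indecomposable.

A subgroup $\mathbb Z^2$ would either fix a vertex of $\mathcal T_\Gamma$ or act by translations on an invariant line. The first case contradicts Lemma 1(a). In the second case some non-trivial element fixes the line pointwise, contradicting $(**)$.

For (3) and (4) we recover the labelled tree from the group.

**Lemma 10.** *An embedding $\phi:G_\Gamma\to G_{\Gamma'}$ induces a map $f:T\to T$ that fixes the root, takes children of $t$ to children of $f(t)$, and satisfies $\lambda_{\Gamma'}(f(t))=\lambda_\Gamma(t)$ for $t\neq\varnothing$. If $\phi$ is an isomorphism, then $f$ is an automorphism of the rooted tree $T$.*

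*Proof.* Let $t\ne\varnothing$. By Lemma 1(c), $\phi(H_t)$ fixes a unique vertex $v_t$ of $\mathcal T_{\Gamma'}$. Since $H_t$ is not cyclic, $v_t$ is a chain vertex. Let $f(t)\in T$ be the index of its image in the quotient tree. Then $H_t$ embeds in the chain group of $G_{\Gamma'}$ with index $f(t)$. By $(*)$, we have $f(t)\ne\varnothing$ and $\lambda_{\Gamma'}(f(t))=\lambda_\Gamma(t)$. Set $f(\varnothing)=\varnothing$. Then $f$ preserves lengths, so it takes children of the root to children of the root.

Let $u$ be a child of $t\ne\varnothing$. The group $H_t\cap H_u$ contains a hub group, so a non-trivial element fixes both $v_t$ and $v_u$. These vertices are distinct, since $f(t)\ne f(u)$. By $(**)$ they are adjacent to a common hub vertex. Thus $f(t)$ and $f(u)$ are siblings, or one is a child of the other. Their lengths show that $f(u)$ is a child of $f(t)$.

If $\phi$ is an isomorphism, let $f'$ be induced by $\phi^{-1}$. For $t\neq\varnothing$, the group $H_t$ lies in a conjugate of $H_{f'f(t)}$. Since $H_t$ fixes only one vertex of $\mathcal T_\Gamma$, we get $f'f(t)=t$. By symmetry $ff'$ is also the identity. ∎

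Such a map $f$ takes an infinite branch $(q_1,q_2,\dots)$ to an infinite branch $(q_1',q_2',\dots)$. Because it preserves labels, the assignment
$$\kappa(q_i)\longmapsto\kappa(q_i') \tag{$\dagger$}$$
is a well-defined injection that preserves adjacency and non-adjacency.

**Proof of (4).** Suppose $G_\Gamma$ embeds in $G_{\Gamma'}$. Apply Lemma 10, and choose a branch whose colours $\kappa(q_i)$ exhaust $\mathbb N$. Then $(\dagger)$ is an embedding $\Gamma\to\Gamma'$.

Conversely, let $e:\Gamma\to\Gamma'$ be an embedding. Choose any injection $\sigma:\mathbb Q\to\mathbb Q$ with $\kappa\sigma=e\kappa$. It induces a label-preserving embedding of $T$ onto a rooted subtree of $T$. The vertex groups and edge maps depend only on the labels. So the tree of groups for $\Gamma$ is isomorphic to a subtree of groups of the one for $\Gamma'$. Hence $G_\Gamma$ embeds in $G_{\Gamma'}$.

**Proof of (3).** By §5.4, isomorphic graphs give ambient isotopic arcs. These have homeomorphic complements, and hence isomorphic groups.

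Conversely, suppose $G_\Gamma\cong G_{\Gamma'}$, and let $f$ be the automorphism of $T$ given by Lemma 10. It maps the children of each $t$ onto the children of $f(t)$. We can therefore choose a branch inductively so that
$$\kappa(q_{2i+1})=i\quad\text{and}\quad\kappa(q'_{2i+2})=i\qquad\text{for all }i\ge0.$$
Then $(\dagger)$ is defined on all of $\mathbb N$ and is onto. So $\Gamma\cong\Gamma'$.

**Knots.** The group of $K_\Gamma$ is the group of the same tree of groups with the chain vertex $\varnothing$ omitted. The proofs of (2)–(4) apply unchanged. The group of a tame knot is cyclic or contains $\mathbb Z^2$, so $K_\Gamma$ is wild. Locally tame knots are tame [Bi], so $p$ is a wild point, and it is the only one. ∎

## 7. Proof of Corollary B

We first check that the group of an arc is a Borel function of the arc. Fix a triangulation of $S^3$. Let $L_n(A)$ be the union of the closed simplices of its $n$th barycentric subdivision that miss $A$. Each $L_n$ is a Borel function with finitely many values. The complexes $L_n(A)$ increase, and their interiors cover the connected set $S^3-A$.

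As base point, take the first vertex outside $A$ in a fixed enumeration of the vertices of all the subdivisions. Every element of the group is represented by an edge loop in some $L_n(A)$. Two loops represent the same element exactly when they are homotopic in some $L_n(A)$. This gives a multiplication table that is Borel in $A$. In particular, embeddability of arc groups is analytic.

(a) Isomorphism of countable groups Borel reduces to graph isomorphism, and graph isomorphism is not a Borel relation [FS]. Theorem A(3) gives the reduction of graph isomorphism to isomorphism of arc groups.

(b) Embeddability of graphs is a complete analytic quasi-order [LR]. Apply Theorem A(4).

(c) Let $\mathcal R$ be the Rado graph, which is connected and contains every countable graph as an induced subgraph. By Theorem A(4), the groups $G_{\Gamma\sqcup\mathcal R}$ all embed in one another. Counting components of each isomorphism type shows that $\Gamma\sqcup\mathcal R\cong\Gamma'\sqcup\mathcal R$ if and only if $\Gamma\cong\Gamma'$. Apply Theorem A(3). ∎
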